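# A coupling proof of the limit theorem for the environment viewed from Sinaï's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Loukianov and Loukianova proved that the empirical measure of the environment seen from Sinaï's walk converges in law to a random measure built from Golosov's infinite valley. We give a short proof. With probability tending to one, the whole valley that traps the walk can be made equal to a piece of the infinite valley. The result then follows from the ergodic theorem for a single positive recurrent Markov chain. No variance bound, strong approximation or tightness estimate is needed, and the arithmetic assumption of the original theorem is removed.

## 1. Introduction, assumptions and main results

### 1.1. Model

Let $\omega=(\omega(x))_{x\in\mathbb Z}$ be an i.i.d. sequence, with law $\mathbb P$ on $\Omega=[0,1]^{\mathbb Z}$. Given $\omega$, the walk $X=(X_k)_{k\ge0}$ is a Markov chain on $\mathbb Z_+$. From $0$ it jumps to $1$. From $x\ge1$ it jumps to $x+1$ with probability $\omega(x)$, and to $x-1$ otherwise.

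We write $P_x^\omega$ for its quenched law when $X_0=x$, and $\mathbf P$ for the annealed law of $(\omega,X)$ when $X_0=0$. The corresponding expectations are $\mathbb E$, $E_x^\omega$ and $\mathbf E$. We keep the symbols $\mathbf P,\mathbf E$ when the probability space is enlarged. Put
$$\rho_x=\frac{1-\omega(x)}{\omega(x)} .$$
We consider the case $\mathbb E\log\rho_0=0$, in which the walk is recurrent (Solomon, 1975).

### 1.2. Motivation: environment viewed from the particle

Define the shifts by $(T_x\omega)(y)=\omega(x+y)$. At time $k$ the walker sees the environment $\bar\omega_k=T_{X_k}\omega$. In terms of the local times $\xi(n,x)=\#\{1\le k\le n: X_k=x\}$, the empirical law of this process is
$$\mathcal S_n=\frac1n\sum_{k=1}^n\delta_{\bar\omega_k}=\sum_{x\in\mathbb Z}\frac{\xi(n,x)}n\,\delta_{T_x\omega}.$$

For a ballistic walk on $\mathbb Z$, averages along $(\bar\omega_k)$ have deterministic limits. This underlies the method of Kozlov and Molchanov (1984). In the recurrent case the walk is trapped at the bottom of a valley (Sinaï, 1982), and the shape of that bottom remains random. Comets, Loukianov and Loukianova (2022) showed that $\mathcal S_n$ still converges in law. Our purpose is to simplify the proof of their theorem.

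### 1.3. Potential and infinite valley

The potential $V$ is defined on $\mathbb Z$ by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. The assumptions of Section 1.4 hold throughout. They say that $V$ is a centred, nondegenerate random walk with steps bounded by a constant $M$. In particular, $V$ oscillates. For $n\ge3$ set
$$\ell_n=\log n-\sqrt{\log n},\qquad L_n=\log n+\sqrt{\log n}.$$
The right end and the bottom of the valley of depth $L_n$ are
$$c_n=\min\Big\{x\ge0: V(x)-\min_{[0,x]}V\ge L_n\Big\},\qquad b_n=\min\Big\{x\ge0: V(x)=\min_{[0,c_n]}V\Big\}.$$
Since $c_n-b_n\ge L_n/M$ and $\inf_{x\ge 0}V(x)=-\infty$, we have
$$b_n\to\infty\quad\text{and}\quad c_n-b_n\to\infty\qquad\mathbb P\text{-a.s.}\tag{1}$$

The infinite valley $\widetilde V$ of Golosov (1984) is $V$ conditioned, in the sense of Doob's $h$-transform, to be nonnegative on the right of $0$ and positive on the left. We recall the formulas. Define two measures on $[0,\infty)$ by
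$$U_+(A)=\sum_{k\ge0}\mathbb P\big(V(k)\in A,\ V\ge0\text{ on }[1,k]\big),$$
$$U_-(A)=\sum_{k\ge0}\mathbb P\big(V(-k)\in A,\ V>0\text{ on }[-k,-1]\big).$$
By the duality lemma (Feller, 1971, XII.2), $U_+$ is the renewal measure of the weak ascending ladder heights of $(V(x))_{x\ge0}$. Likewise, $U_-$ is the renewal measure of the absolute values of its strict descending ladder heights. These heights are bounded and have positive means, so the elementary renewal theorem gives
$$U_\pm([0,y])\sim\kappa_\pm\,y\quad(y\to\infty),\qquad 0<\kappa_\pm<\infty.\tag{2}$$

Put $h_+(y)=U_-([0,y])$ and $h_-(y)=U_+([0,y))$, and let $\mathcal E$ denote expectation with respect to $\widetilde V$. Then $\widetilde V(0)=0$, the two halves of $\widetilde V$ are independent, and for $m\ge1$ and measurable $G\ge0$,
$$\mathcal E\,G\big(\widetilde V(1),\dots,\widetilde V(m)\big)=\mathbb E\big[G\big(V(1),\dots,V(m)\big)\,h_+(V(m));\ V\ge0\text{ on }[1,m]\big],\tag{3}$$
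$$\mathcal E\,G\big(\widetilde V(-1),\dots,\widetilde V(-m)\big)=\mathbb E\big[G\big(V(-1),\dots,V(-m)\big)\,h_-(V(-m));\ V>0\text{ on }[-m,-1]\big].\tag{4}$$
It is classical that these formulas define consistent probability laws (Tanaka, 1989; Bertoin and Doney, 1994). Summing them over $m$ and using (2), we get
$$\mathcal E\sum_{x\in\mathbb Z}e^{-\widetilde V(x)}=\int_{[0,\infty)}e^{-y}h_+(y)\,U_+(dy)+\int_{(0,\infty)}e^{-y}h_-(y)\,U_-(dy)<\infty.\tag{5}$$

### 1.4. Assumptions and main result

**Assumption 1.** $\mathbb E\log\rho_0=0$.

**Assumption 2.** (i) There is $\delta_0>0$ such that $\delta_0\le\omega(0)\le1-\delta_0$ a.s. (ii) $\operatorname{Var}(\log\rho_0)>0$.

The environment of the infinite valley and its reversible probability, which exists by (5), are
$$\widetilde\omega(x)=\frac{e^{-\widetilde V(x)}}{e^{-\widetilde V(x)}+e^{-\widetilde V(x-1)}},\qquad \widetilde\nu(x)=\frac{e^{-\widetilde V(x)}+e^{-\widetilde V(x-1)}}{2\sum_z e^{-\widetilde V(z)}}.$$
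Set
$$\mathcal S_\infty=\sum_{x\in\mathbb Z}\widetilde\nu(x)\,\delta_{T_x\widetilde\omega}.$$
We equip $\Omega$ with the metric $d(\omega,\omega')=\sum_x2^{-|x|}|\omega(x)-\omega'(x)|$, and the space $\mathcal P(\Omega)$ of probability measures with the weak topology.

**Theorem 1.1.** *Under Assumptions 1 and 2, $\mathcal S_n$ converges in law to $\mathcal S_\infty$ in $\mathcal P(\Omega)$.*

In particular, $\frac1n\sum_{k=1}^nF(\bar\omega_k)$ converges in law to $\int F\,d\mathcal S_\infty$ for every continuous $F:\Omega\to\mathbb R$.

This is Theorem 1.1 of Comets et al. (2022), without their assumption that $\log\rho_0$ is arithmetic. Their proof develops that of Gantert, Peres and Shi (2010) for the local times centred at $b_n$, and has two long parts. The first compares $\mathcal S_n$ with the equilibrium of the valley $[0,c_n]$. It needs variance bounds for excursions of the walk, obtained from the Komlós–Major–Tusnády approximation. The second upgrades Golosov's finite-dimensional convergence of the valley to convergence in $\ell^1$. It needs growth estimates on both slopes.

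Both parts are needed because the valley changes with $n$. We couple the whole of $[0,c_n]$ with a piece of $\widetilde V$, so that a single chain remains. The reflection at $0$ only brings forward the visits to other sites. This gives a lower bound on the local times, and a lower bound suffices because their total mass is known.

The ingredients have earlier sources.

- The plan of reaching $b_n$ quickly and not passing $c_n$ comes from Golosov (1984) and Gantert et al. (2010). The two estimates used for it are standard.
- The ladder decomposition of the left slope is Golosov's, and Comets et al. (2022) also use it. Its identification with (4), Lemma 5.1 below, is due to Golosov (1984, Lemma 6) and Tanaka (1989). Comets and Nguyen (2016) use it in a related localization problem.
- Bertoin and Doney (1994) showed that a walk conditioned to climb high before becoming negative converges to (3). Devulder (2023) describes the slopes of $V$ by such conditioned walks.
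- For a Brownian potential the analogous description uses Bessel processes; see Andreoletti and Diel (2011).

The contribution here is to combine a coupling of the entire valley with a one-sided comparison of local times. We use no result about Sinaï's walk from these papers, and we include a proof of Lemma 5.1.

### 1.5. Structure of the paper

Section 2 deduces Theorem 1.1 from two propositions. Section 3 states them and proves the one about the walk. Section 4 constructs the coupling of the valleys. The Appendix proves the Golosov–Tanaka lemma.

## 2. Proof of Theorem 1.1

**Step 1:** *Approximation in probability.* Let $\nu_n(x)=\xi(n,b_n+x)/n$, $x\in\mathbb Z$. For each $n$, Proposition 3.1 places $\omega$ and $\widetilde V$ on one probability space. With probability tending to one, $T_{b_n}\omega$ and $\widetilde\omega$ then agree on $(-b_n,c_n-b_n]$. Proposition 3.2 shows that $\mathbf E\|\nu_n-\widetilde\nu\|_1\to0$ in this coupling. In view of (1),
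$$\|\nu_n-\widetilde\nu\|_1+d(T_{b_n}\omega,\widetilde\omega)\longrightarrow0\quad\text{in probability.}\tag{6}$$

**Step 2:** *Expressing $\mathcal S_n$ as a continuous function.* For a probability vector $\pi\in\ell^1(\mathbb Z)$ and $\eta\in\Omega$, let $\Phi(\pi,\eta)=\sum_x\pi(x)\delta_{T_x\eta}$. Then
$$\mathcal S_n=\Phi(\nu_n,T_{b_n}\omega),\qquad\mathcal S_\infty=\Phi(\widetilde\nu,\widetilde\omega).$$
The map $\Phi$ is continuous. Indeed, for continuous $F:\Omega\to\mathbb R$,
$$\Big|\int F\,d\Phi(\pi',\eta')-\int F\,d\Phi(\pi,\eta)\Big|\le\|F\|_\infty\|\pi'-\pi\|_1+\sum_x\pi(x)\,|F(T_x\eta')-F(T_x\eta)|,$$
and the last sum tends to zero as $\eta'\to\eta$, by dominated convergence.

**Step 3:** *Conclusion.* The law of $(\widetilde\nu,\widetilde\omega)$ does not depend on $n$. So (6) implies that $(\nu_n,T_{b_n}\omega)$ converges in law to $(\widetilde\nu,\widetilde\omega)$ in $\ell^1\times\Omega$. Apply $\Phi$. ∎

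## 3. Auxiliary results for the proof of Theorem 1.1

### 3.1. Coupling of the valleys

**Proposition 3.1.** *For each $n\ge3$ one can define $\omega$ and $\widetilde V$ on a common probability space, together with an event $A_n$, so that $\mathbf P(A_n)\to1$ and the following hold on $A_n$:*

*(i) $V(b_n+x)-V(b_n)=\widetilde V(x)$ for $-b_n\le x\le c_n-b_n$;*

*(ii) $V(x)-V(y)<\ell_n$ for $0\le y\le x\le b_n$;*

*(iii) $b_n\le\log^3n$.*

The proof is in Section 4. Since $\omega(x)=1/(1+e^{V(x)-V(x-1)})$, property (i) gives
$$\omega(b_n+x)=\widetilde\omega(x)\qquad\text{for }-b_n<x\le c_n-b_n.\tag{7}$$

### 3.2. Approximation in probability

**Proposition 3.2.** *In the coupling of Proposition 3.1, let $X$ have conditional law $P_0^\omega$. Then $\mathbf E\|\nu_n-\widetilde\nu\|_1\to0$.*

*Proof.* Let $Y$ be the walk on $\mathbb Z$ in the environment $\widetilde\omega$, started at $0$, and let $\widetilde\xi(n,x)$ be its local times. Given $\widetilde V$, this chain is irreducible with invariant probability $\widetilde\nu$, hence positive recurrent. The ergodic theorem for Markov chains and bounded convergence give
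$$\mathbf E\,\big|\widetilde\xi(n,x)/n-\widetilde\nu(x)\big|\to0\qquad\text{for each }x\in\mathbb Z.\tag{8}$$
Here the joint law of $(\widetilde V,Y)$ does not depend on $n$, so no uniformity is required.

Now fix the environments, assume that $A_n$ occurs, and write $b=b_n$ and $r=c_n-b_n$.

*The walk $X$ reaches the bottom quickly.* Let $\tau(y)=\min\{k\ge0:X_k=y\}$ and $u_x=E_x^\omega\tau(x+1)$. The Markov property gives $u_0=1$ and $u_x=1+\rho_x(1+u_{x-1})$, so
$$u_x=1+2\sum_{y=0}^{x-1}e^{V(x)-V(y)}.$$
By (ii) and (iii),
$$E_0^\omega\tau(b)=\sum_{x=0}^{b-1}u_x\le b^2e^{\ell_n}\le n\,(\log n)^6e^{-\sqrt{\log n}}.\tag{9}$$

*The walk $Y$ does not pass the right end.* Invariance of $\widetilde\nu$ gives $\widetilde\nu(0)P_0^{\widetilde\omega}(Y_k=r)\le\widetilde\nu(r)$ for every $k$. By (i), $\widetilde V(r)\ge L_n$. So the probability that $Y$ steps from $r$ to $r+1$ at any given time is at most
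$$\frac{\widetilde\nu(r)\,\widetilde\omega(r)}{\widetilde\nu(0)}\le e^{-\widetilde V(r)}\le e^{-L_n}.$$
Hence the event $B_n=\{\max_{k\le n}Y_k\le r\}$ satisfies
$$P_0^{\widetilde\omega}(B_n^c)\le ne^{-L_n}=e^{-\sqrt{\log n}}.\tag{10}$$

*Comparison of the two walks.* Erase from $Y$ its excursions to the left of $-b$, and call the remaining path $Y'$. By recurrence and the strong Markov property, $Y'$ is the walk in $\widetilde\omega$ reflected at $-b$. By (7), $b+Y'$ has the same transition probabilities as $X$ at every site of $[0,c_n]$.

We may therefore realize $X$ as follows. Run it independently of $Y$ until time $\tau(b)$. Then let it follow $b+Y'$ until it hits $c_n+1$, and continue independently afterwards. (Outside $A_n$, take the two walks conditionally independent.)

Erasing removes no visit to a site $x>-b$, and it delays none. So on $B_n$, the visits of $Y$ to $x$ during $[1,n]$ give distinct visits of $X$ to $b+x$ during $[\tau(b)+1,\tau(b)+n]$. At most $\tau(b)$ of these occur after time $n$. Thus, on $A_n\cap B_n$,
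$$\xi(n,b+x)\ge\widetilde\xi(n,x)-\tau(b)\qquad\text{for all }x>-b.\tag{11}$$

We now average over the environments. For fixed $x$, (9), (10) and (11) give
$$\mathbf E\big(\widetilde\nu(x)-\nu_n(x)\big)^+\le\mathbf E\Big|\frac{\widetilde\xi(n,x)}n-\widetilde\nu(x)\Big|+\mathbf P(A_n^c)+\mathbb P(b_n\le-x)+\big(1+\log^6n\big)e^{-\sqrt{\log n}}.$$
The right side tends to zero by (8), Proposition 3.1 and (1). The left side is at most $\mathcal E\widetilde\nu(x)$, which is summable in $x$. Since $\nu_n$ and $\widetilde\nu$ both have mass one, dominated convergence yields
$$\mathbf E\|\nu_n-\widetilde\nu\|_1=2\sum_x\mathbf E\big(\widetilde\nu(x)-\nu_n(x)\big)^+\longrightarrow0.\qquad∎$$

**Remark 3.3.** The starting point of $X$ matters only in (9). That bound holds from any point of $[0,b_n]$, so by (1) the theorem holds for every fixed starting point. The proof also recovers Golosov's finite-dimensional convergence of the valley and the $\ell^1$ limit theorem of Gantert et al. (2010).

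## 4. Proof of Proposition 3.1

Let $t_0=0$ and $t_i=\min\{x>t_{i-1}:V(x)<V(t_{i-1})\}$ be the strict descending ladder epochs of $V$. The excursions
$$e_i(x)=V(t_{i-1}+x)-V(t_{i-1}),\qquad0\le x\le t_i-t_{i-1},\quad i\ge1,$$
are i.i.d. finite paths. Call an excursion *high* if it reaches $[\ell_n,\infty)$. With $\sigma(y)=\min\{x\ge0:V(x)\ge y\}$, this has probability $p=\mathbb P(\sigma(\ell_n)<t_1)>0$.

Let $e_N$ be the first high excursion, and let $\beta=t_{N-1}$ be its starting point. Given $N$, the excursions are independent. Those before $e_N$ are conditioned not to be high, $e_N$ is conditioned to be high, and the later ones are unconditioned.

*The left half of $\widetilde V$.* Let $e^*$ be a copy of $e_N$, independent of $\omega$. By the preceding description, the sequence
$$e_{N-1},\dots,e_1,\ e^*,\ e_{N+1},e_{N+2},\dots$$
has the law of $(e_i)_{i\ge1}$ and is independent of $e_N$. Place its terms one after another, from the origin towards the left, without changing their shapes. By Lemma 5.1 the resulting path has law (4), and we take it as the left half of $\widetilde V$. Its first $N-1$ pieces reproduce the potential to the left of $\beta$:
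$$\widetilde V(x)=V(\beta+x)-V(\beta)\qquad\text{for }-\beta\le x\le0.\tag{12}$$

*The right half of $\widetilde V$.* Let $\widetilde\Gamma_y$ denote a path with law (3), stopped when it first reaches $[y,\infty)$. This happens in finite time, by (5). Summing (3) over the values of that time gives, for $y>0$ and any measurable function $G\ge0$ of a finite path,
$$\mathcal E\,G(\widetilde\Gamma_y)=\mathbb E\big[G\big(V|_{[0,\sigma(y)]}\big)\,h_+(V(\sigma(y)));\ \sigma(y)<t_1\big].\tag{13}$$
The function $h_+$ is nondecreasing, and $y\le V(\sigma(y))\le y+M$. Taking $y=\ell_n$ and $G=1$ in (13), we get $p\le1/h_+(\ell_n)$.

Let $\Gamma$ be $e_N$ stopped when it first reaches $[L_n,\infty)$. If it never does, put $\Gamma=\dagger$ and $G(\dagger)=0$. An excursion that reaches $L_n$ is high, so (13) with $y=L_n$ gives
$$\mathcal E\,G(\widetilde\Gamma_{L_n})\le h_+(L_n+M)\,p\;\mathbb E\,G(\Gamma)\le\frac{h_+(L_n+M)}{h_+(\ell_n)}\;\mathbb E\,G(\Gamma).$$
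Thus the law of $\Gamma$ dominates $\theta_n$ times the law of $\widetilde\Gamma_{L_n}$, where
$$\theta_n=\frac{h_+(\ell_n)}{h_+(L_n+M)}\longrightarrow1$$
by (2). The total variation distance between the two laws is therefore at most $1-\theta_n$.

By maximal coupling we can draw the right half of $\widetilde V$, using only $e_N$ and fresh randomness, so that $\widetilde\Gamma_{L_n}=\Gamma$ with probability at least $\theta_n$. This half is independent of the left half, so $\widetilde V$ has the required law.

*The event $A_n$.* Set
$$A_n=\{\widetilde\Gamma_{L_n}=\Gamma\}\cap\{\beta\le\log^3n\}.$$
No excursion before $\beta$ is high, so we always have
$$V(x)-V(y)\le V(x)-\min_{[0,x]}V<\ell_n\qquad\text{for }0\le y\le x\le\beta.\tag{14}$$
On $A_n$ the excursion $e_N$ reaches $[L_n,\infty)$. Hence $c_n$ is the point where it first does so, and $b_n=\beta$. Now (i) follows from (12) and $\widetilde\Gamma_{L_n}=\Gamma$, (ii) is (14), and (iii) is part of the definition of $A_n$.

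It remains to bound $\beta$. Let $m=\lceil\log^2n\rceil$. By the central limit theorem there is $q>0$ such that $\mathbb P(V(m)\ge\ell_n)\ge q$ for all large $n$. If $\beta\ge km$, then by (14) the $k$ independent increments $V(im)-V((i-1)m)$, $1\le i\le k$, are all smaller than $\ell_n$. So $\mathbb P(\beta\ge km)\le(1-q)^k$. Taking $k=\lfloor m^{-1}\log^3n\rfloor$, which tends to infinity, we obtain
$$\mathbf P(A_n^c)\le1-\theta_n+(1-q)^k\longrightarrow0.\qquad∎$$

## 5. Appendix

We keep the notation $t_i,e_i$ of Section 4.

**Lemma 5.1** (Golosov, 1984; Tanaka, 1989). *Define $W$ on the nonpositive integers by requiring that $W(0)=0$ and that the graph of $W$ over $[-t_i,-t_{i-1}]$ be a translate of the graph of $e_i$, for every $i\ge1$. Then $W$ has law (4).*

*Proof.* Fix $m\ge1$ and a measurable $G\ge0$. We split the expectation of $G(W(-1),\dots,W(-m))$ according to the index $j$ with $t_{j-1}<m\le t_j$.

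For fixed $j$, reversing the order of $e_1,\dots,e_j$ preserves their joint law and leaves $t_j$ unchanged. It turns $W$ on $[-t_j,0]$ into $V(t_j+\cdot)-V(t_j)$, and it turns $t_{j-1}$ into $t_j-t_1$. The condition $t_j-t_1<m$ means that $V\ge0$ on $[0,t_j-m]$. Writing $t_j=k+m$ and summing over $j$, we get
$$\mathbb E\,G\big(W(-1),\dots,W(-m)\big)=\sum_{k\ge0}\mathbb E\big[G(Z_k);\ V\ge0\text{ on }[0,k],\ k+m\text{ is a ladder epoch}\big],$$
where $Z_k(i)=V(k+m-i)-V(k+m)$ for $1\le i\le m$.

The vector $Z_k$ has the law of $(V(-1),\dots,V(-m))$ and is independent of $V|_{[0,k]}$. Suppose that $V\ge0$ on $[0,k]$. Then $k+m$ is a ladder epoch exactly when all the $Z_k(i)$ are positive and $V(k+m)<0$. The latter inequality reads $V(k)<Z_k(m)$. Since
$$\sum_{k\ge0}\mathbb P\big(V\ge0\text{ on }[0,k],\ V(k)<y\big)=U_+([0,y))=h_-(y),$$
summing over $k$ gives the right side of (4). ∎
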